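# Fixed points and the equivariant Poincaré series of plane valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campillo, Delgado and Gusein-Zade expressed the equivariant Poincaré series of a collection of plane valuations as a product over the strata of a resolution. We give a short proof for every finite group and every collection of curve and divisorial valuations. After passing to the fixed points of a subgroup, the formula becomes the Euler product for invariant divisors on a nodal curve. We also give a short proof of their application, that the series determines the equivariant monodromy zeta functions.

## 1. Statements and background

### 1.1. The series

Let a finite group $G$ act linearly on $\mathbb C^2$, and on $\mathcal O=\mathcal O_{\mathbb C^2,0}$ by $g^*h=h\circ g^{-1}$. Let $\mathfrak m$ be the maximal ideal. Let $\nu_1,\dots,\nu_r$ be valuations on $\mathcal O$, each either a curve valuation or a divisorial one. Put
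$$\omega_i(h)=\sum_{g\in G}\nu_i(g^*h),\qquad t^{\omega(h)}=\prod_i t_i^{\omega_i(h)},\qquad t_i^\infty=0 .$$

An *equipped $G$-set* is a finite $G$-set $Y$ with a character $\alpha_y$ of each stabilizer $G_y$, compatibly with conjugation. Equivalently, it is a finite family of lines permuted linearly by $G$. Products and symmetric powers of equipped sets are formed by multiplying the lines. Let $\widetilde A(G)$ be the Grothendieck ring of equipped $G$-sets. Put
$$(1-s)^{-[Y]}=\sum_{k\ge0}[S^kY]\,s^k,$$
and extend this to all exponents in $\widetilde A(G)$ so that sums go to products.

The stabilizer of $h\in\mathbb P\mathcal O$ acts on the line $\mathbb Ch$ by a character $\alpha_h$, so the orbit $Gh$ is an equipped set. The *equivariant Poincaré series* of [1] is
$$P^G=\int_{\mathbb P\mathcal O/G}[Gh]\,t^{\omega(h)}\,d\chi\ \in\ \widetilde A(G)[[t_1,\dots,t_r]].$$
Each coefficient is computed in the jet space $\mathbb P(\mathcal O/\mathfrak m^N)$ with $N$ large. This agrees with [1], where isotropy strata are measured by inclusion–exclusion from the loci of semi-invariants. Indeed, by averaging, every semi-invariant jet is the jet of a semi-invariant germ.

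### 1.2. The theorems

Let $C$ be the union of all $G$-translates of the branches defining the curve valuations. It may be empty. A *$G$-resolution* is an equivariant composition of point blow-ups $\pi:\mathcal X\to\mathbb C^2$, starting with the origin, such that:

- $D=\pi^{-1}(0)$ contains the divisors defining the divisorial valuations;
- the reduced curve $T=D\cup\pi^{-1}(C)$, regarded as a germ along $D$, has normal crossings.

Let $E_1$ be the first exceptional curve, and let $D^\circ$ be $D$ minus the nodes of $T$.

For $x\in D^\circ$ choose a *curvette* $L_x=\{h_x=0\}$, the image of a smooth germ transversal to $D$ at $x$. Make the choice so that $L_{gx}=gL_x$. Stratify $D^\circ/G$ into connected strata $\Xi$ along which the conjugacy class of $G_x$ is constant. Then $\omega_\Xi=\omega(h_x)$ and $X_\Xi=[Gh_x]$ depend only on the stratum (see §2.1).

The main theorem of [1] is the following.

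**Theorem A** ([1, Theorem 1]). *For every $G$-resolution,*
$$P^G=\prod_\Xi\,(1-t^{\omega_\Xi})^{-\chi(\Xi)X_\Xi}.$$

Its application concerns the equivariant monodromy zeta functions $\zeta_f^G$ and $\widetilde\zeta_f^G$ of [9, 10].

**Theorem B** ([1, Theorem 3]). *Let $G$ act faithfully, and let $0\ne f\in\mathfrak m$ be $G$-invariant. Let $\nu_1,\dots,\nu_r$ be the valuations of its branches $C_1,\dots,C_r$, repeated according to multiplicity. Suppose that no smooth branch $C_i$ is invariant under a non-scalar element of $G$. Then $P^G$ determines $\zeta^G_f$ and $\widetilde\zeta^G_f$. The representation of $G$ on $\mathbb C^2$ need not be given.*

### 1.3. Previous work and what is new

For trivial $G$, the product formula is due to Campillo, Delgado and Gusein-Zade [2, 3]. They refined it motivically in [4] and treated semi-invariant functions in [5]. The only proof of Theorem A that I know is the one in [1]. The later paper [6] quotes it and recovers the weak equivariant topology from $P^G$ by reconstructing the resolution graph.

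The proof in [1] truncates the series and enlarges the resolution according to the order of truncation. It imports a fibre lemma from [2]. It deals with jumps of isotropy inside the fibres by choosing base points and fibring their complements. Finally it compares three configuration spaces and evaluates a multinomial sum in $\widetilde A(G)$.

What is new here is the two proofs.

- **Theorem A.** We take fixed points of a subgroup first. This removes both the isotropy jumps and the computation in $\widetilde A(G)$. We then use one space of divisors on the given resolution, so there are no auxiliary blow-ups. The curvettes need not be chosen constructibly. The one geometric lemma is proved in full.
- **Theorem B.** We give a criterion that recognizes the reflections of $G$ directly from the series (Lemma 4). It needs neither a separate abelian case nor a reconstruction of the resolution graph.

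The fixed-point homomorphisms are Burnside's marks, in the monomial form that goes back to Dress [7]. Lemma 1 is a coordinate-free form of the non-equivariant Lemmas 1 and 2 of [4]. Spaces of Cartier divisors on exceptional curves are also used by Nagy and Némethi [12].

We use two standard properties of the Euler characteristic of complex constructible sets. One is Fubini's formula for constructible maps. The other is Macdonald's formula [11]:
$$\sum_{k\ge0}\chi(S^kB)\,s^k=(1-s)^{-\chi(B)}.$$

## 2. Proof of Theorem A

### 2.1. Values and characters

Let $M\subset\mathbb P\mathcal O$ be the set of germs with $\omega(h)$ finite. Only these contribute to $P^G$.

Each component $F$ of $T$ defines a valuation $\nu_F$, divisorial if $F\subset D$ and a curve valuation otherwise. For $h\in M$, let the *degree* $d_F$ be the intersection number of $F$ with the strict transform of $\{h=0\}$. Since $\operatorname{div}(h\circ\pi)\cdot E=0$ for each $E\subset D$, we have
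$$\nu_E(h)=\sum_{E'\subset D}m_{EE'}\,d_{E'},\qquad \nu_F(h)=\nu_E(h)+d_F\quad(F\not\subset D\text{ meeting }E).\tag{1}$$
Here $(m_{EE'})$ is minus the inverse of the intersection matrix, and its entries are positive. So the degrees determine $\omega(h)$, and only finitely many degree vectors give the same $\omega(h)$.

A semi-invariant germ has the same character as its initial form, so its character is determined by its tangent cone. A branch whose strict transform passes through $x\in D$ has as its tangent direction the image of $x$ in $E_1$. Its multiplicity is the value of $\nu_{E_1}$, given by (1). In particular, along a stratum the tangent cones of the curvettes vary continuously. The characters, being discrete, stay constant.

### 2.2. Passing to fixed points

For a subgroup $H\le G$ with character group $\widehat H$, define a ring homomorphism
$$\phi_H:\widetilde A(G)\to\mathbb Z[\widehat H],\qquad \phi_H[Y]=\sum_{y\in Y^H}[\alpha_y|_H].$$

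These maps are jointly injective. Write a nonzero element as a combination of non-isomorphic orbits, and among those that occur choose $(G/H,\alpha)$ with $|H|$ maximal. No other orbit that occurs has an $H$-fixed point with character $\alpha$. So the image under $\phi_H$ has a nonzero coefficient at $[\alpha]$.

Fix $H$, and give $h\in M^H$ the multiplicative weight
$$\operatorname{wt}(h)=[\alpha_h|_H]\,t^{\omega(h)}.$$
Fubini's formula for $M^H\to M/G$ gives $\phi_HP^G=\int_{M^H}\operatorname{wt}\,d\chi$.

For an $H$-orbit $O\subset D^\circ$ put $h_O=\prod_{x\in O}h_x$. An $H$-invariant multiset in $Gx$ is uniquely a sum of $H$-orbits, so
$$\phi_H\Big((1-t^{\omega(h_x)})^{-[Gh_x]}\Big)=\prod_{O\subset Gx}\big(1-\operatorname{wt}(h_O)\big)^{-1}.$$
By §2.1, the sets
$$B_\mu=\{O\in D^\circ/H:\operatorname{wt}(h_O)=\mu\}$$
form a finite constructible partition of $D^\circ/H$. Fubini's formula for $D^\circ/H\to D^\circ/G$ therefore reduces Theorem A to the identity
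$$\int_{M^H}\operatorname{wt}\,d\chi=\prod_\mu(1-\mu)^{-\chi(B_\mu)}.\tag{2}$$

### 2.3. From germs to divisors

Let $\operatorname{Div}$ be the monoid of effective Cartier divisors on $T$ supported in $D$. At a point of $D^\circ$, such a divisor is just a multiplicity. At a node $uv=0$, it is either trivial or has a unique equation
$$u^p=c\,v^q,\qquad p,q\ge1,\quad c\in\mathbb C^*.\tag{3}$$
This holds because a function near the node is a pair of functions on the two branches that agree at the node.

For $h\in M$, the strict transform of $\{h=0\}$ cuts out a divisor $\partial h\in\operatorname{Div}$, of degree $d_F$ on $F$. The map $\partial$ is equivariant, $\partial(hh')=\partial h+\partial h'$, and $\partial h_x=x$.

**Lemma 1.** *The map $\partial:M\to\operatorname{Div}$ is onto. Its fibre through $h$ is the affine space $h+I$, where*
$$I=\{k\in\mathcal O:\ \nu_F(k)>\nu_F(h)\text{ for every component }F\text{ of }T\}.$$

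*Proof.* Given a divisor, lift its local equations to $\mathcal X$. They define curve germs with no component in $T$. The image of these germs in $\mathbb C^2$, with multiplicities, has an equation $h$, and $\partial h$ is the given divisor.

Next we show that $\partial h'=\partial h$ if and only if $h'\in\mathbb C^*h+I$. By (1), either condition implies $\nu_F(h')=\nu_F(h)$ for all $F$, so assume this. Then $\psi=(h'/h)\circ\pi$ is locally a quotient of equations of the two strict transforms. Thus $\partial h'=\partial h$ exactly when $\psi|_T$ is a unit.

Since $D$ is compact and connected, this means that for some $c\ne0$ the function $\psi-c$ vanishes identically on each $E\subset D$, and its restriction to each other component $F$ vanishes at $F\cap D$. That is the condition $h'-ch\in I$. ∎

Let $y=\partial h$ be $H$-invariant. Then $I$ and $\mathbb Ch+I$ are $H$-stable. By averaging we may take $h$ semi-invariant, with some character $\alpha$. The $H$-fixed part of the fibre is then
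$$h+\{k\in I:\ g^*k=\alpha(g)k\text{ for all }g\in H\}.$$
This is a nonempty affine space, and the weight is constant on it. Call this weight $\operatorname{wt}(y)$.

For fixed degrees, $I\supset\mathfrak m^N$ for large $N$, so the same description holds on jets. There $\partial$ is constructible: the leading terms of $h$ along the components of $T$ are linear in the jet, and $\partial h$ records their zeros and the ratios of their lowest coefficients at the nodes. Affine spaces have $\chi=1$, so Fubini's formula gives
$$\int_{M^H}\operatorname{wt}\,d\chi=\int_{\operatorname{Div}^H}\operatorname{wt}\,d\chi .\tag{4}$$

### 2.4. The Euler product

An $H$-invariant divisor consists of a finite multiset in each $B_\mu$ and an invariant divisor on each $H$-orbit of nodes. These choices are independent and their weights multiply. So the right side of (4) is the product of the corresponding integrals.

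By Macdonald's formula, $B_\mu$ contributes
$$\sum_k\chi(S^kB_\mu)\,\mu^k=(1-\mu)^{-\chi(B_\mu)}.$$

The orbit of a node $x$ contributes $1$. To see this, note that the dual graph of $T$ is a tree with the fixed vertex $E_1$. So $H_x$ preserves both branches at $x$, and it acts on the parameter $c$ in (3) by multiplications. For given $(p,q)$, the invariant divisors therefore form either $\mathbb C^*$ or the empty set. By §2.1, neither $\omega$ nor the tangent cone depends on $c$, so the weight does not either. Since $\chi(\mathbb C^*)=0$, only the zero divisor contributes.

This proves (2), and with it Theorem A. ∎

**Remark.** The proof works unchanged if $t^{\omega(h)}$ is replaced by $\prod_{g,i}t_{g,i}^{\nu_i(g^*h)}$ in the weight, and $\phi_H$ records this monomial at each fixed point. This gives the refinement for $(G,r)$-sets in [1, Theorem 2].

## 3. Proof of Theorem B

A *reflection* is an element $g\neq 1$ that fixes a line pointwise. The line is its *mirror*.

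For $x$ over $\Xi$, put $K_\Xi=G_x$, and let $R_\Xi$ be the subgroup fixing $L_x$ pointwise. Put $n_\Xi=\sum_i\nu_i(h_x)$. Since $G$ permutes the branches of $f$, we have $n_\Xi=|\omega_\Xi|/|G|$, where $|w|=\sum_i w_i$.

All we need about the zeta functions are the A'Campo formulas of [9, 10], which are also the starting point in [1]:
$$\zeta_f^G(s)=\prod_\Xi(1-s^{n_\Xi})^{-\chi(\Xi)\frac{|R_\Xi|}{|K_\Xi|}[G/R_\Xi]},\qquad
\widetilde\zeta_f^G(s)=\prod_\Xi\big(1-s^{n_\Xi|R_\Xi|/|K_\Xi|}\big)^{-\chi(\Xi)[G/R_\Xi]}.\tag{5}$$
We have $R_\Xi\ne1$ exactly when $L_x$ is a mirror. So the task is to find the mirrors.

The exponents of a product $\prod_{w\neq0}(1-t^w)^{-a_w}$ can be recovered by induction on $|w|$. By Theorem A, the series $P^G$ therefore determines
$$\Lambda=\sum_\Xi\chi(\Xi)\,X_\Xi\,t^{\omega_\Xi}.$$
Applying $\phi_{\langle g\rangle}$, we obtain for each $g\in G$ and $a\in\mathbb C^*$ the polynomial
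$$\Lambda_{g,a}=\int_{\{x\in D^\circ:\ g^*h_x=ah_x\}}t^{\omega(h_x)}\,d\chi .$$
Put $\Sigma(g)=\{a:\Lambda_{g,a}\ne0\}$.

We use the resolution that blows up the origin and then only the points where the total transform is not a normal crossing. Every centre then lies on the strict transform of some $C_j$.

The *multiplicity* of an exceptional component is that of its curvettes. It is $1$ for $E_1$. For a later component, it is the sum of the multiplicities of the components through its centre.

The next lemma rules out cancellation. Compare the distinctness of exponents noted in [6] for divisorial valuations.

**Lemma 2.** *If $L_x$ is smooth and $L_y$ is singular, then $\omega(h_x)\ne\omega(h_y)$.*

*Proof.* Let $z_0=0,z_1,\dots,z_k$ be the successive centres through which $L_y$ passes. Choose $C_j$ through $z_k$, and put $Z=\sum_{g\in G}gC_j$. Then $\omega_j$ is the intersection number with $Z$.

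For $l\le k$, the points of $Z$ in the $l$-th infinitesimal neighbourhood of the origin are the translates of $z_l$. The curve $Z$ has the same multiplicity $e_l>0$ at each of them.

No smooth curve passes through $z_k$ or a translate of it. Otherwise $z_1,\dots,z_k$ would all be smooth points of the successive exceptional divisors, and $L_y$ would have multiplicity $1$.

By Noether's formula [8], an intersection number is the sum of the products of multiplicities over the common infinitely near points. Hence
$$\omega_j(h_x)\le e_0+\dots+e_{k-1}<e_0+\dots+e_k\le\omega_j(h_y).\qquad∎$$

**Lemma 3.** *If $g$ is not scalar, both of its eigenvalues on linear forms lie in $\Sigma(g)$.*

*Proof.* Let $u$ be a nonzero linear form with $g^*u=au$, and let $z\in E_1$ be the direction $\{u=0\}$. At each stage of the resolution, let $S$ be the set of $g$-fixed points over $z$ that are smooth points of the exceptional divisor and lie on a component of multiplicity $1$.

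After the first blow-up, $S=\{z\}$. Blowing up a point of $S$ replaces it by the fixed set of a finite-order automorphism of an affine line. This set is a point or the whole line. Other blow-ups do not change $S$. Hence $\chi(S)=1$ at the end.

At the end, no branch of $C$ passes through $S$, since such a branch would be smooth and $g$-invariant. So $S$ is exactly the set of $x\in D^\circ$ with $L_x$ smooth and $g^*h_x=ah_x$. Its contribution to $\Lambda_{g,a}$ takes the value $1$ at $t=(1,\dots,1)$. By Lemma 2, the singular curvettes cannot cancel it. ∎

**Lemma 4.** *An element $g\ne1$ is a reflection if and only if $\Sigma(g)=\{1,a\}$ for some $a\ne1$. In that case its mirror is a curvette $L_x$, and $\Lambda_{g,a}=t^{\omega(h_x)}$.*

*Proof.* Suppose $g$ is a reflection, with eigenvalues $1$ and $a$ on linear forms. Both lie in $\Sigma(g)$ by Lemma 3. A germ with $g^*h=bh$ and $b\ne1$ vanishes on the mirror. So the only $g$-invariant curvette with nontrivial character is the mirror itself. This gives all the assertions for reflections.

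If $g$ is neither scalar nor a reflection, then by Lemma 3 the set $\Sigma(g)$ contains two elements different from $1$.

Finally, let $g$ be scalar of order $n>1$, acting on linear forms by $a$. On an invariant branch of multiplicity $m$, it multiplies a suitable uniformizing parameter by some $\varepsilon$ with $\varepsilon^n=1$. Restricting a generic linear form to the branch gives $a=\varepsilon^m$. Since $a$ has order $n$, we get $\gcd(m,n)=1$. The equation of the branch therefore has character $a^m\ne1$. Hence $1\notin\Sigma(g)$. ∎

*Proof of Theorem B.* By Lemma 4, $P^G$ determines which elements of $G$ are reflections. It also determines the vector $\omega$ of the mirror of each reflection $g$.

The stabilizer $K$ of that mirror is diagonalizable by Maschke's theorem, so it is the centralizer of $g$. Choose coordinates in which $K$ is diagonal and $g=\operatorname{diag}(\lambda,1)$. The pointwise stabilizer of the mirror consists of the elements $\operatorname{diag}(*,1)$ of $K$, so it is
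$$R=\{k\in K:\ \text{each of }k\text{ and }gk\text{ is a reflection or the identity}\}.$$
Thus $K$ and $R$ are determined too. The orbits of mirrors correspond bijectively to the conjugacy classes of these subgroups $R$.

There are finitely many mirrors, so each orbit of mirrors is a one-point stratum. Its factors in (5) are now known.

Forget the characters in $\Lambda$, and subtract the term $[G/K]\,t^\omega$ of each such stratum. Write the remainder as $\sum c_{K,w}[G/K]\,t^w$. Then $c_{K,w}$ is the total Euler characteristic of the remaining strata with $K_\Xi$ conjugate to $K$ and $\omega_\Xi=w$. These strata have $R_\Xi=1$ and $n_\Xi=|w|/|G|$, so their total contribution to (5) is known as well. ∎
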